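\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo,microtype}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Line Nearest-Neighbor Searching in 3-Space via Quadrants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a recent theorem of Agarwal, Ezra, and Sharir. It states that $n$ points in $\reals^3$ can be stored in $O(n)$ space, after $O(n\log n)$ expected preprocessing, so that the point nearest to a query line or segment is found in $O^*(n^{1/2})$ time, and the $k$ points within a given distance of it are reported in $O^*(n^{1/2})+O(k)$ time. We cut space into four quadrants by two planes through the query line, each parallel to a coordinate axis. Planar partition trees select the points of a quadrant, and inside a quadrant the distance to the line increases along one of a constant number of fixed directions. The problem then involves only the upper envelope of bivariate functions. The proof needs neither a bound on unions of generalized cylinders, nor the recent bounds on three-dimensional vertical decompositions, nor parametric search.
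\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a set of $n$ points in $\reals^3$. For a nonempty closed set $K\subseteq\reals^3$, write $\dist(p,K)=\min_{q\in K}\|p-q\|$. A \emph{nearest-neighbor (NN) query} with $K$ asks for a point of $P$ that minimizes this distance. A \emph{reporting query} also specifies a radius $\rho$, and asks for all $p\in P$ with $\dist(p,K)\le\rho$. We consider exact queries in which $K$ is a line or a segment, and we allow only linear storage. As usual, $O^*(n^\alpha)$ means $O(n^{\alpha+\eps})$ for any prescribed $\eps>0$, where the data structure and all constants may depend on $\eps$.

\subsection{Related work}

A reporting query with a line is a range query with a cylinder. General semi-algebraic range searching answers it in $O^*(n^{2/3})+O(k)$ time with linear storage~\cite{AM94,MP}, and parametric search~\cite{AM93} gives NN queries in $O^*(n^{2/3})$ time. One can do better when the complement of a union of ranges splits into few simple cells. Matou\v{s}ek~\cite{Ma:rph} showed this for halfspaces. Sharir and Shaul~\cite{ShSh} extended his method to semi-algebraic ranges, and obtained $O^*(n^{1/2})$ query time for the point \emph{farthest} from a line. Agarwal and Ezra~\cite{AE} reached the same bound for cylinders of one fixed radius, using a planar partition tree as the top level of their structure.

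Agarwal, Ezra, and Sharir~\cite{AES} (see also~\cite{AES:esa}) recently obtained $O^*(n^{1/2})$ query time for arbitrary radii, and hence for NN queries. They first reduce to points in a slab that is thin compared with the query cylinder. The method of~\cite{ShSh} then requires them to decompose, inside the slab, the complement of a union of \emph{generalized cylinders}, which are volumes swept by moving cylinders. They bound the complexity of this union by combining an analysis of good directions, in the style of~\cite{Ezra}, with the theorem on the region between two envelopes~\cite{ASS}. They decompose its complement using their new theorem on vertical decompositions in $\reals^3$~\cite{VD}.

\subsection{Our contributions}

We reprove the linear-storage results for lines and segments, \cite[Theorems 3.1 and 3.10]{AES}, with the same bounds on storage, preprocessing, and query time. They appear below as Theorems~\ref{thm:line} and~\ref{thm:seg}. The other problems studied in~\cite{AES}, such as those with large storage or with lines as input, are not treated here.

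\paragraph{Reduction to one-sided ranges} (Sections~\ref{subsec:line} and~\ref{subsec:seg}).
The difficulty with a cylinder is that input points lie on all sides of it. A natural remedy, used by Mohaban and Sharir~\cite{MS} for lines and balls, is to make the condition one-sided by splitting along a plane through the line. In our setting that plane has an arbitrary orientation, and selecting the points on one side of it already costs about $n^{2/3}$.

We use two planes instead, each parallel to a coordinate axis. Selecting the points on one side of such a plane is a \emph{planar} problem, which costs about $n^{1/2}$. In each of the four resulting quadrants, the distance to the line equals the distance to a halfplane that hangs from the line in a fixed direction. This observation (Lemma~\ref{lem:quadrant}) is the new ingredient, and it replaces both the union bound and the decomposition theorem.

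\paragraph{Searching with one-sided ranges} (Section~\ref{subsec:down}).
What remains is to search below the graph of a bivariate function. This is an easy case of the framework of~\cite{Ma:rph,ShSh}, and we claim no novelty for it. We include a direct proof, which also gives the $O(n\log n)$ preprocessing bound. Its test set is that of Sharir and Shaul~\cite{ShSh}, and its reweighting argument goes back to Chazelle and Welzl~\cite{CW}. To avoid parametric search, we take the search radius from a small sample, as in Clarkson~\cite{Cl}.

\section{Preliminaries}
\label{sec:prelim}

The \emph{complexity} of a semi-algebraic set is the maximum of the number and the degrees of its defining polynomials. The complexity of a function is that of its graph. A family $\{\gamma_\xi\mid \xi\in\reals^D\}$ is \emph{semi-algebraic} if $\{(\xi,p)\mid p\in\gamma_\xi\}$ is a fixed semi-algebraic set. By quantifier elimination~\cite{BPR}, a first-order formula of bounded size defines a set of bounded complexity. We use the customary real RAM, in which operations on such sets take constant time.

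Lemmas~\ref{lem:env}--\ref{lem:simplicial} are the four classical results that we quote.

\subsection{Envelopes, nets, and cuttings}

\begin{lemma}[Halperin and Sharir~\cite{HS}; see {\cite[Chapter 7]{SA}}]
\label{lem:env}
For any set of at most $m$ semi-algebraic functions $\reals^2\to\reals$ of complexity at most $b$, the plane can be partitioned into at most $Cm^{2+\eps}$ semi-algebraic cells, over each of which a single function attains the upper envelope. The constant $C\ge1$ depends only on $b$ and $\eps$, and the complexity of each cell is bounded in terms of $b$.
\end{lemma}

The cells are the trapezoids, edges, and vertices of the planar vertical decomposition of the maximization diagram. The functions need not be continuous, since each consists of $O(1)$ continuous patches. We use only the existence of this partition.

\begin{lemma}[Haussler and Welzl~\cite{HW}]
\label{lem:net}
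Let $\Phi$ be a finite nonempty family of semi-algebraic sets in $\reals^3$ of complexity at most $b$, with positive weights summing to $W$, and let $m\ge2$ be an integer. There is a nonempty subfamily $R$ of at most $m$ sets with the following property. If a semi-algebraic set of complexity at most $b$ misses every member of $R$, then the members of $\Phi$ that it meets have total weight at most $cW(\log m)/m$, where $c$ depends only on $b$.
\end{lemma}

This is the $\eps$-net theorem. It applies because ``meets'' is a semi-algebraic relation between such sets, and so has bounded VC-dimension.

\begin{lemma}[Chazelle et al.~\cite{CEGS}; see also~\cite{AM94}]
\label{lem:cut}
Fix a semi-algebraic family $\{\gamma_\xi\mid\xi\in\reals^D\}$ of subsets of $\reals^3$. Given a set $P$ of $n$ points and $0<\delta\le1/2$, one can partition $\reals^D$ into $(1/\delta)^{O(1)}$ semi-algebraic cells, of complexity bounded independently of $\delta$, so that for each cell $\Delta$ at most $\delta n$ points of $P$ lie in some, but not all, of the sets $\gamma_\xi$, $\xi\in\Delta$. For constant $\delta$ this takes $O(n)$ expected time.
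\end{lemma}

This is a $\delta$-cutting of the $n$ sets $\{\xi\mid p\in\gamma_\xi\}$, $p\in P$. The exponent in its size will not matter.

\subsection{Multi-level range searching}

\begin{lemma}[Matou\v{s}ek~\cite{Ma:ept}]
\label{lem:simplicial}
Given $n$ points in the plane and an integer $2\le r\le\sqrt n$, one can partition them in $O(n\log n)$ time into at most $r$ classes of size at most $3n/r$, each enclosed in a relatively open simplex, so that every line crosses $O(\sqrt r)$ of the simplices. Here a line \emph{crosses} a simplex if it meets it without containing it.
\end{lemma}

After a rotation of the coordinate frame (a random one will do), we may assume that no two points of $P$ lie on a line parallel to a coordinate axis.

We say that a data structure \emph{has exponent $\alpha$} if it uses $O(n)$ space and $O(n\log n)$ expected preprocessing time, answers NN queries in $O(n^\alpha)$ time, and answers reporting queries in $O(n^\alpha+k)$ time, where $k$ is the output size. Query times are worst-case. A \emph{planar constraint} is an open or closed halfspace whose boundary is parallel to a coordinate axis. The axis is fixed in advance, and the halfspace comes with the query. A query with constraints refers only to the points of $P$ that satisfy all of them. The following fact is standard.

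\begin{lemma}
\label{lem:multi}
If queries of some type, possibly with constraints, can be answered with exponent $\alpha\ge1/2$, then for any $\eps>0$ the same queries with one more planar constraint can be answered with exponent $\alpha+\eps$.
\end{lemma}

\begin{proof}
Project $P$ along the axis of the new constraint, which thereby becomes a halfplane $h$. Put $r=\max\{9,\lceil n^{\eps/2}\rceil\}$. Build a tree by applying Lemma~\ref{lem:simplicial} recursively to every set of more than $r^2$ points, and store at each node the given structure for its points. A node at depth $j$ has at most $n_j=n(3/r)^j$ points. Since $3/r\le n^{-\eps/4}$, the depth is $O(1)$. The sets at any one depth are disjoint, so the storage is $O(n)$ and the expected preprocessing time is $O(n\log n)$.

A query starts at the root. At a leaf we inspect all the points. At an internal node we recurse into the children whose simplices are crossed by $\partial h$, and we query the stored structures of the children whose simplices lie in $h$. The other simplices are disjoint from $h$. We return the nearest of the answers, or their disjoint union.

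The number of nodes visited at depth $j$ is $O(r^{j/2})=O(\sqrt{n/n_j})$. Each of them costs $O(r^2n_j^\alpha)$, apart from the output. As $n_j\le n$ and $\alpha\ge1/2$, the total is $O(r^2n^\alpha)=O(n^{\alpha+\eps})$.
\end{proof}

\section{Line and Segment NN Queries amid Points in $\reals^3$}
\label{sec:main}

For a vector $w\ne0$, call $K\subseteq\reals^3$ a \emph{$w$-down-set} if $K-\tau w\subseteq K$ for all $\tau\ge0$. For a line or a segment $e$, the \emph{curtain}
\[
e^w=\{q-\tau w\mid q\in e,\ \tau\ge0\}
\]
is a closed $w$-down-set. We reduce queries with lines (Section~\ref{subsec:line}) and with segments (Section~\ref{subsec:seg}) to queries with curtains. These are handled by the following lemma, which is proved in Section~\ref{subsec:down}.

\begin{lemma}
\label{lem:down}
Fix $w\ne0$ and a semi-algebraic family $\K$ of nonempty closed $w$-down-sets. For any $\eps>0$, queries with sets of $\K$ can be answered with exponent $1/2+\eps$.
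\end{lemma}

\subsection{Line NN queries}
\label{subsec:line}

Let $\ell$ be the query line. We keep one copy of the data structure for each coordinate axis, and use the copy for the axis along which the direction of $\ell$ has its largest component in absolute value. Say this is the $x$-axis. Then $\ell$ has a parametrization
\[
\ell(x)=(x,\ ax+c,\ bx+d),\qquad |a|,|b|\le1,
\]
with direction $u=(1,a,b)$. For a point $p=(x,y,z)$, put
\[
Y=y-ax-c,\qquad Z=z-bx-d .
\]
For $s,t\in\{-1,1\}$, the \emph{quadrant} $Q_{s,t}$ consists of the points at which $Y$ has sign $s$ and $Z$ has sign $t$, where $0$ counts as positive. The four quadrants partition $\reals^3$. Since $Y$ does not involve $z$ and $Z$ does not involve $y$, each quadrant is defined by two planar constraints.

\begin{lemma}
\label{lem:quadrant}
Let $w=(0,s,t)$. Then $\dist(p,\ell)=\dist(p,\ell^w)$ for every $p\in Q_{s,t}$.
\end{lemma}

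\begin{proof}
Put $v=p-\ell(x)=(0,Y,Z)$. The point of $\ell$ nearest to $p$ is $q=\ell(x+\lambda)$, where
\[
\lambda=\frac{\ip vu}{\|u\|^2}=\frac{aY+bZ}{1+a^2+b^2}.
\]
From $2|a|\le1+a^2$ and $2|b|\le1+b^2$ we get $|\lambda|\le(|Y|+|Z|)/2$. Moreover, $\ip vw=|Y|+|Z|$ and $|\ip uw|=|sa+tb|\le2$. Therefore
\begin{equation}
\label{eq:acute}
\ip{p-q}{w}=\ip vw-\lambda\ip uw\ge0 .
\end{equation}
Every point $q'-\tau w$ of the curtain, with $q'\in\ell$ and $\tau\ge0$, thus satisfies
\begin{equation}
\label{eq:obtuse}
\ip{p-q}{(q'-\tau w)-q}=\ip{p-q}{q'-q}-\tau\ip{p-q}{w}\le0 ,
\end{equation}
and so is at least as far from $p$ as $q$ is.
\end{proof}

\paragraph{Data structure.}
For each of the four vectors $w=(0,s,t)$, take the structure of Lemma~\ref{lem:down} for the family of curtains $\ell^w$. Apply Lemma~\ref{lem:multi} to it twice, to add one constraint parallel to the $z$-axis and one parallel to the $y$-axis.

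\paragraph{Query procedure.}
For each pair $(s,t)$, query the structure for $w=(0,s,t)$ with the curtain $\ell^w$ and the two constraints that define $Q_{s,t}$. By Lemma~\ref{lem:quadrant}, this answers the query with $\ell$ on $P\cap Q_{s,t}$. Return the nearest of the (at most four) points found or, for a reporting query, the union of the four disjoint lists.

\paragraph{Analysis.}
There are twelve structures in all, each with exponent $1/2+3\eps$. Since $\eps>0$ is arbitrary, we obtain the main theorem.

\begin{theorem}
\label{thm:line}
For any set $P$ of $n$ points in $\reals^3$, a data structure of size $O(n)$ can be built in $O(n\log n)$ expected time that, given a line $\ell$,
(i) finds a point of $P$ nearest to $\ell$ in $O^*(n^{1/2})$ time, and
(ii) given also a radius $\rho$, reports the $k$ points of $P$ within distance $\rho$ of $\ell$ in $O^*(n^{1/2})+O(k)$ time.
\end{theorem}

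\subsection{Searching with down-sets}
\label{subsec:down}

We now prove Lemma~\ref{lem:down}. Choose coordinates in which $w$ points in the positive $z$-direction, and drop $w$ from the terminology. A \emph{range} is a set of the form
\[
\{p\mid\dist(p,K)<\rho\}\quad\text{or}\quad\{p\mid\dist(p,K)\le\rho\},\qquad K\in\K,\ \rho\ge0 .
\]
Moving a point downward does not increase its distance from $K$, so ranges are down-sets. They form a semi-algebraic family $\{\gamma_\xi\mid\xi\in\reals^D\}$, where $\xi$ encodes $K$, $\rho$, and the type of the inequality. (Put $\gamma_\xi=\emptyset$ if $\xi$ encodes nothing.)

\paragraph{Test set.}
Let $m\ge2$ be an integer constant, to be fixed in the analysis, and apply Lemma~\ref{lem:cut} with $\delta=1/(8m)$. For each cell $\Delta$, put $\gamma_\Delta=\bigcup_{\xi\in\Delta}\gamma_\xi$. This is a semi-algebraic down-set whose complexity is bounded \emph{independently of $m$}.

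Call $\Delta$ \emph{light} if $\gamma_\Delta$ contains at most $2\delta n=n/(4m)$ points of $P$, and \emph{heavy} otherwise. If $\Delta$ is heavy, then more than $\delta n$ points of $P$ lie in every $\gamma_\xi$ with $\xi\in\Delta$. We choose one of them as the \emph{witness} of $\Delta$. The \emph{test set} is
\[
\Phi=\{\gamma_\Delta\mid\Delta\text{ is light}\}.
\]
It has $m^{O(1)}$ members. It is nonempty, because a cell that contains an empty range is light.

\begin{lemma}
\label{lem:partition}
There is an integer $r\ge m^{2+\eps}$, independent of $P$, such that if $n\ge4r$, then $P$ can be partitioned in $O(n)$ time into a set $P_0$ of size at most $n/2$ and at most $2r$ sets $P_1,P_2,\ldots$ of size at most $n/(2r)$, with each member of $\Phi$ meeting at most
\[
\kappa=O(m^{1+\eps}\log m)
\]
of the sets $P_1,P_2,\ldots$. The constant in the bound on $\kappa$ does not depend on $m$.
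\end{lemma}

\begin{proof}
Only the intersections of the members of $\Phi$ with $P$ matter, so we may assume that each $\gamma\in\Phi$ has the form $\{z\le f_\gamma(x,y)\}$ for a semi-algebraic function $f_\gamma\colon\reals^2\to\reals$ of bounded complexity. Indeed, take $M$ with $|z|<M$ on $P$, and let $f_\gamma(x,y)$ be the supremum of $\{-M\}\cup\{z\le M\mid(x,y,z)\in\gamma\}$, lowered by a sufficiently small fixed amount wherever it is not attained.

Put $r=\lceil Cm^{2+\eps}\rceil$, with $C$ as in Lemma~\ref{lem:env}, and put $g=\lceil n/(4r)\rceil\le n/(2r)$. Give each member of $\Phi$ weight $1$. As long as more than $n/2$ points remain, we remove a set $P_i$ of $g$ points, and double the weight of every member of $\Phi$ that meets $P_i$. There are at most $2r$ such steps. The points left at the end form $P_0$.

We claim that $P_i$ can be chosen so that the members meeting it have weight at most $cW(\log m)/m$, where $W$ is the current total weight. Take a subfamily $R$ as in Lemma~\ref{lem:net}. Its members cover at most $m\cdot n/(4m)=n/4$ points, so at least $n/4$ of the remaining points lie strictly above the upper envelope of the functions $f_\gamma$, $\gamma\in R$. By Lemma~\ref{lem:env}, the region above this envelope is the union of at most $r$ columns of bounded complexity, each of the form
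\[
\{(x,y,z)\mid(x,y)\in\sigma,\ z>f_\gamma(x,y)\},
\]
where $\sigma$ is a cell over which $f_\gamma$ attains the envelope. One of the columns contains at least $g$ remaining points, and we let $P_i$ consist of $g$ of them. This column misses every member of $R$, so Lemma~\ref{lem:net} proves the claim.

A member of $\Phi$ that meets $j$ of the sets $P_1,P_2,\ldots$ has final weight $2^j$. Hence
\[
2^j\le|\Phi|\Bigl(1+\frac{c\log m}{m}\Bigr)^{2r},
\]
which gives $j=O(\log|\Phi|+(r/m)\log m)=O(m^{1+\eps}\log m)$.

Finally, each step takes $O(n)$ time, and no envelope has to be constructed. As $|\Phi|$ is a constant, we can try all subfamilies $\Psi\subseteq\Phi$. We take one of minimum weight for which at least $g$ remaining points avoid every member of $\Phi\setminus\Psi$, and let $P_i$ consist of $g$ such points.
\end{proof}

\paragraph{Data structure.}
A set of fewer than $4r$ points is stored in a leaf. For a larger set we create a node, compute the cutting and the partition above, and build a subtree for each nonempty part. The node stores the cells of the cutting, and a set $N$ consisting of the witnesses and one arbitrary point of its set. For each light cell $\Delta$, it also stores the \emph{list} of the children whose parts meet $\gamma_\Delta$. This list contains at most $\kappa$ children besides that of $P_0$. The points are kept in a single array, in which each subtree occupies an interval.

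\paragraph{Query procedure.}
At a leaf we inspect all the points. At an internal node we proceed as follows.

For an NN query with $K$, find a point $p\in N$ nearest to $K$, and let $\gamma_\xi$ be the range of all points strictly closer to $K$ than $p$ is. This range contains no witness, so the cell $\Delta$ that contains $\xi$ is light. As $\gamma_\xi\subseteq\gamma_\Delta$, every point of the node that is closer than $p$ belongs to a child on the list of $\Delta$. Recurse into these children, and return the nearest among $p$ and their answers.

For a reporting query with range $\gamma_\xi$, find the cell $\Delta$ that contains $\xi$. If it is light, recurse into the children on its list. If it is heavy, inspect all the points of the node. More than a $\delta$ fraction of them are then reported, so these inspections take $O(k/\delta)=O(k)$ time over the whole query.

\paragraph{Analysis.}
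A child has at most half the points of its parent. Hence the tree has $O(n)$ nodes, each of constant size, and has depth $O(\log n)$. Each level is built in $O(n)$ expected time.

Apart from the inspections just charged to the output, a query spends $O(1)$ time per node. The maximum number $V(n)$ of nodes that it visits in a tree on at most $n$ points satisfies
\[
V(n)\le1+V(n/2)+\kappa\,V(n/m^{2+\eps}).
\]
Put $\alpha=1/2+\eps$. Since $(2+\eps)\alpha>1+2\eps$, we can fix $m$ so large that $\kappa\,m^{-(2+\eps)\alpha}\le1/4$. As $2^{-\alpha}+1/4<0.96$, induction gives $V(n)\le25n^\alpha$. This proves Lemma~\ref{lem:down}, and completes the proof of Theorem~\ref{thm:line}.

\subsection{Segment NN queries}
\label{subsec:seg}

Let $e=\{\ell(x)\mid x_0\le x\le x_1\}$ be a query segment, with $\ell$ as in Section~\ref{subsec:line}. Cut each quadrant $Q_{s,t}$ into three regions $Q_{i,s,t}$, where $i=-1$ for the points with $x<x_0$, $i=0$ for those with $x_0\le x\le x_1$, and $i=1$ for those with $x>x_1$. Each of the twelve regions is defined by at most four planar constraints.

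\begin{lemma}
\label{lem:seg}
Let $w=(2i,s,t)$. Then $\dist(p,e)=\dist(p,e^w)$ for every $p\in Q_{i,s,t}$.
\end{lemma}

\begin{proof}
Keep the notation of the proof of Lemma~\ref{lem:quadrant}. The point of $e$ nearest to $p$ is $q=\ell(x+\mu)$, where $x+\mu$ is the point of $[x_0,x_1]$ nearest to $x+\lambda$. We have
\[
\ip{p-q}{w}=|Y|+|Z|-\mu\,(2i+sa+tb).
\]
If $i=0$, then $\mu$ lies between $0$ and $\lambda$, so this expression is nonnegative, as in~\eqref{eq:acute}. If $i=1$, then $\mu<0$ and $2i+sa+tb\ge0$. If $i=-1$, then $\mu>0$ and $2i+sa+tb\le0$. Thus $\ip{p-q}{w}\ge0$ in all cases. Since $e$ is convex, $\ip{p-q}{q'-q}\le0$ for all $q'\in e$, and \eqref{eq:obtuse} completes the proof.
\end{proof}

We now repeat the construction of Section~\ref{subsec:line} for the twelve vectors $w=(2i,s,t)$ and the curtains $e^w$, applying Lemma~\ref{lem:multi} at most four times for each. The exponent is at most $1/2+5\eps$, and we obtain the following.

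\begin{theorem}
\label{thm:seg}
Theorem~\ref{thm:line} holds, with the same bounds, when the query objects are segments.
\end{theorem}

\section{Conclusion}

Once the input points are separated by quadrants, NN queries with lines and segments in $\reals^3$ require only planar partition trees and the classical bound on envelopes of bivariate functions. Two questions remain.
\begin{enumerate}
\item[(i)] Can the factor $n^\eps$ in the query time be reduced to a polylogarithmic one? Our proof loses such a factor in Lemma~\ref{lem:env}, in Lemma~\ref{lem:multi}, and in the recurrence for $V(n)$.
\item[(ii)] The $O^*(n^{2/3})$ bound of~\cite{AES} for query points amid lines uses the vertical decomposition of envelopes of trivariate functions~\cite{VD}. Can additional constraints remove the need for that theorem as well?
\end{enumerate}

\end{document}
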